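\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\deltamcc}{\delta_{\mathrm{MCC}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Maximum Common Contractions of Weakly Galled Trees\\ by Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximum common contraction of two phylogenetic networks is a largest network that can be obtained from both by contracting edges without creating directed cycles. Marchand, Tahiri, Golpaigani Fard, Tremblay-Savard and Lafond proved that its size can be computed in time $O(n^5)$ for weakly galled trees without degree-2 nodes. We give a short, self-contained proof of this theorem, and lower the running time to $O(n^3)$. To each cycle or cut edge of a network we associate a table of leaf sets. Contractions delete rows and columns of these tables, and the tables determine the network. The problem thereby becomes a single maximum-weight bipartite matching, whose weights are found by sorting.
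\end{abstract}

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages may merge as well as split. When two reconstructions of a history disagree, it is useful to extract the structure that they share. For trees, this is done by the distance of Robinson and Foulds~\cite{rf}: one keeps the edges whose clades occur in both trees, and contracts the others.

Marchand, Tahiri, Golpaigani Fard, Tremblay-Savard and Lafond~\cite{mcc} extended this approach to networks, with a dissimilarity $\deltamcc$ that counts the contractions needed to make two networks isomorphic. They showed that computing it is NP-hard in general. Their main algorithmic theorem states that it can be computed in time $O(n^5)$ on weakly galled trees without degree-2 nodes, where $n$ bounds the number of nodes. The proof, which to our knowledge is the only one so far, is a dynamic program with two reduction rules, five kinds of subnetworks and four mutually recursive functions. The difficulty it has to overcome is that a clade of both networks may be absent from every optimal solution.

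In this work, we prove that theorem without dynamic programming, and with running time $O(n^3)$ (Theorem~\ref{thm:main}). The idea is to compare whole \emph{blocks}, that is, cycles and cut edges, instead of individual clades. We record each block as a table of leaf sets. A contraction acts on one table and leaves the others alone (Lemma~\ref{lem:contract}), and two networks with the same tables are isomorphic (Lemma~\ref{lem:unique}). Thus we may pair up the blocks of the two networks in any way, and solve each pair separately. No consistency between different pairs ever has to be checked. The only outside results that we use are radix sort and the cubic algorithm for the assignment problem.

The entries of our tables are essentially the 1-clades and 2-clades of~\cite{mcc}, and Lemma~\ref{lem:contract} refines the closure and clade conservation properties proved there. The closest precedent for the method is due to Francis, Huber, Moulton and Wu~\cite{fhmw}. Extending Buneman's theorem on splits~\cite{buneman}, they encode an undirected labelled cactus by one circular partition per block. They also describe a contraction order, and its greatest lower bounds, in terms of this encoding. Lemmas~\ref{lem:contract} and~\ref{lem:unique} are directed counterparts of their results. We prove them from scratch, since the orders differ: here a cycle may shrink to a cut edge, and directed cycles must be avoided. Our contribution is the table form of the encoding, and the resulting reduction of $\deltamcc$ to sorting and one matching.

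\medskip\noindent\textbf{Related work outside of phylogenetics.}
Common contractions of undirected graphs in which all vertices are labelled have been studied from a parameterized point of view~\cite{lm,mt}. Bipartite matching is a familiar subroutine of dynamic programs for common subgraphs of tree-like graphs, see for instance~\cite{kkm}. There it is applied at each cut vertex, whereas here it is applied once, to all blocks at the same time.

\section{Preliminaries}

We follow the setting of~\cite{mcc}. A \emph{network} $\N$ is a directed acyclic graph with a single node of in-degree $0$, the \emph{root}, in which every node of out-degree $0$ has in-degree $1$. The latter nodes are the \emph{leaves}, and $I(\N)$ is the set of all other nodes, called \emph{internal}. Isomorphisms are required to fix every leaf. A \emph{degree-2 node} is a node with exactly one parent and one child.

To \emph{contract} an edge $(u,v)$, we delete it, merge $u$ with $v$, and merge any parallel edges that arise. This is \emph{admissible} if $v$ is not a leaf and the result is acyclic. A \emph{contraction} of $\N$ is a network obtained, up to isomorphism, by a sequence of admissible contractions. For networks $\N_1,\N_2$ on the same leaf set $L$, we put
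\[
\deltamcc(\N_1,\N_2)=|I(\N_1)|+|I(\N_2)|-2|I(\M)|,
\]
where $\M$ is a \emph{maximum common contraction}, that is, a contraction of both networks with as many internal nodes as possible.

A \emph{reticulation cycle} consists of two distinct directed paths that have the same first node, the same last node, and no other node in common. A network is a \emph{weakly galled tree} if its reticulation cycles are pairwise edge-disjoint~\cite{rv}.

\section{On blocks, tables, and contraction sequences}

\paragraph{Blocks.}
A \emph{block} is a reticulation cycle or a single edge. It has two \emph{sides}, which are directed paths from its \emph{top} to its \emph{bottom}. For a single edge, both sides are that edge. The nodes of a block other than its top are its \emph{lower nodes}.

\begin{definition}[Cactus]
A \emph{cactus} with leaf set $L$ is a directed graph built as follows. Start from a single node, the root. Repeatedly \emph{glue} a new block, by identifying its top with a node already present. Finally, attach each element of $L$ as a child of one of these nodes.
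\end{definition}

A cactus is acyclic. Its blocks do not depend on the order of construction: they are its undirected cycles, and the remaining edges that do not enter $L$. Every node other than the root and the leaves is a lower node of exactly one block.

Deleting the edges of a block $B$ leaves one connected component for each node $v$ of $B$. This component is again a cactus, and it is rooted at $v$ if $v$ is a lower node. Its leaf set $X_B(v)$ is the \emph{part} of $v$. The parts of $B$ are disjoint and cover $L$. We call a cactus \emph{proper} if, in every block, all lower nodes have nonempty parts. A proper cactus with $L\neq\emptyset$ is a network with leaf set $L$.

The next lemma is a form of the known structure of weakly galled trees~\cite{rv}.

\begin{lemma}\label{lem:cactus}
A weakly galled tree without degree-2 nodes is a proper cactus.
\end{lemma}

\begin{proof}
Set the leaves aside, and choose one incoming edge at each remaining node other than the root. These edges form a spanning tree $S$. Any other edge $(u,t)$ closes a reticulation cycle with the paths of $S$ from the lowest common ancestor of $u$ and $t$, since $t$ is not an ancestor of $u$. By hypothesis, these cycles are edge-disjoint.\footnote{In~\cite{mcc}, a reticulation cycle is also required to have no chord entering a node other than its bottom. The lemma holds under this reading too. For each edge $(u,t)\notin S$, take a smallest cycle whose sides end with $(u,t)$ and with the edge of $S$ entering $t$. It has no such chord, as one would yield a smaller cycle. These cycles are therefore edge-disjoint, so each has just one edge outside $S$, and they are the cycles used in the proof.}
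Take as blocks these cycles and the edges of $S$ outside them. Each block contains the edges of $S$ entering its lower nodes, so every non-root node of $S$ is lower in exactly one block. Gluing the blocks by increasing depth of their tops in $S$, and then attaching the leaves, rebuilds the network.

Let $v$ be a lower node of a block $B$. Some edge outside $B$ leaves $v$: if $v$ is the bottom, because $v$ is not a leaf, and otherwise because $v$ is not a degree-2 node. A maximal directed path starting with this edge ends at a leaf of $X_B(v)$.
\end{proof}

\paragraph{Tables.}
We now describe a block by the sets of leaves that can be cut off from the root by deleting one edge from each side.

\begin{definition}[Table]
Let $B$ be a block of a proper cactus, with sides $e_1,\dots,e_a$ and $f_1,\dots,f_b$, listed from the top. Let $U(i,j)$ be the set of nodes of $B$ that come after $e_i$ on the first side or after $f_j$ on the second. The \emph{table} of $B$ is the $a\times b$ matrix with entries
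\[
T_B(i,j)=\bigcup_{v\in U(i,j)}X_B(v).
\]
Tables are considered up to transposition, which exchanges the sides. The \emph{size} of an $a\times b$ table is $a+b-1$. A \emph{subtable} is obtained by deleting rows and columns, keeping at least one of each.
\end{definition}

The tables of a proper cactus $\N$ form a multiset, which is invariant under isomorphism. The size of $T_B$ is the number of lower nodes of $B$, so
\begin{equation}\label{eq:count}
|I(\N)|=1+\sum_{B}\operatorname{size}(T_B).
\end{equation}
For example, take a cycle with sides $r\to x\to y\to t$ and $r\to z\to t$, and attach the leaves $1,2,3,4$ to $x,y,z,t$, respectively. Its table, of size $4$, is
\begin{equation}\label{eq:example}
\begin{pmatrix}
\{1,2,3,4\}&\{1,2,4\}\\
\{2,3,4\}&\{2,4\}\\
\{3,4\}&\{4\}
\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:contract}
Let $\N$ be a network that is a proper cactus. Every contraction of $\N$ is a proper cactus. The multisets of tables of the contractions of $\N$ are exactly those obtained by discarding some tables of $\N$ and replacing each of the others by a subtable.
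\end{lemma}

\begin{proof}
An edge that does not enter a leaf belongs to a block $B$. By symmetry, say that it is the edge $e_k$ of the first side. There are three cases.
\begin{itemize}
\item If $a\geq2$, contracting $e_k$ turns $B$ into a block whose first side is one edge shorter. (When $a=2$ and $b=1$, the two sides merge into a single edge.) For $i\neq k$, the ends of $e_k$ are both in $U(i,j)$ or both outside it. So $T_B$ loses row $k$, and its other rows are unchanged.
\item If $a=b=1$, the block $B$ disappears, together with its table.
\item If $a=1$ and $b\geq2$, the second side becomes a directed cycle, so the contraction is not admissible.
\end{itemize}
In the first two cases, whatever was glued or attached to an end of $e_k$ is now glued or attached to the merged node. The result is thus a cactus, and the contraction is admissible. Two parts of $B$ are merged and the parts of all other blocks are unchanged, so the cactus is proper and all other tables stay the same.

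Hence the admissible contractions perform exactly the following operations: delete a row from a table with at least two rows, delete a column from a table with at least two columns, or discard a $1\times1$ table. The statement follows by iterating them.
\end{proof}

\begin{lemma}\label{lem:unique}
A proper cactus is determined, up to isomorphism, by its leaf set and its multiset of tables.
\end{lemma}

\begin{proof}
A table $T$ determines the shape of its block and the parts of the lower nodes. Indeed, the bottom has part $T(a,b)$, the node between $e_i$ and $e_{i+1}$ has part $T(i,b)\setminus T(i+1,b)$, and similarly on the second side. The union of these parts is $D(T):=T(1,1)$, which is nonempty.

We use induction on the number of tables. If there is none, all leaves are attached to the root. Otherwise, choose in the multiset a table $T$ with $|D(T)|$ maximum and, subject to this, of minimum size. Let $\N$ be any proper cactus with the given leaf set $L$ and the given tables, and let $B$ be the first block with table $T$ in a construction of $\N$.

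We claim that the top of $B$ is the root. If not, it is a lower node $v$ of an earlier block $B'$, and
\[
D(T)\subseteq X_{B'}(v)\subseteq D(T_{B'}).
\]
By maximality these three sets are equal. As $\N$ is proper, $v$ is then the only lower node of $B'$, so $T_{B'}$ is the $1\times1$ table with entry $D(T)$. Since $T$ has minimum size, $T=T_{B'}$. This contradicts the choice of $B$.

Now delete the edges of $B$. The leaf sets of the components are determined by $T$ and $L$, that of the root being $L\setminus D(T)$. Consider any other block $B'$. Because $B$ contains the root, the deletion does not affect the parts of the lower nodes of $B'$. So the components are proper, and $B'$ keeps its table. Moreover, $B'$ lies in the unique component whose leaf set contains $D(T_{B'})$. The given data therefore determine the leaf set and the tables of each component, and by induction the component itself. Joining the roots of the components as $T$ prescribes gives back $\N$.
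\end{proof}

\section{A Matching Algorithm for Weakly Galled Trees}

Let $\N_1$ and $\N_2$ be proper cacti with the same nonempty leaf set $L$. For a block $B$ of $\N_1$ and a block $B'$ of $\N_2$, let $w(B,B')$ be the largest size of a common subtable of $T_B$ and $T_{B'}$, or $0$ if there is none. Let $\mu$ be the maximum weight of a matching between the blocks of $\N_1$ and those of $\N_2$, for the weights $w$.

\begin{prop}\label{prop:matching}
A maximum common contraction of $\N_1$ and $\N_2$ has $1+\mu$ internal nodes.
\end{prop}

\begin{proof}
Let $\M$ be a common contraction. By Lemma~\ref{lem:contract}, the tables of $\M$ are subtables of the tables of distinct blocks of $\N_1$, and also of distinct blocks of $\N_2$. For each table of $\M$, pair the two blocks that it comes from. This gives a matching, whose weight is at least $|I(\M)|-1$ by~\eqref{eq:count}.

Conversely, take a matching of weight $\mu$ with no pair of weight $0$, and choose a largest common subtable for each pair. By Lemma~\ref{lem:contract}, each of $\N_1$ and $\N_2$ has a contraction whose tables are exactly the chosen ones. These two contractions are isomorphic by Lemma~\ref{lem:unique}, and they have $1+\mu$ internal nodes by~\eqref{eq:count}.
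\end{proof}

For instance, compare the network of~\eqref{eq:example} with the tree $(1,(2,(3,4)))$. The tree has two $1\times1$ tables, with entries $\{2,3,4\}$ and $\{3,4\}$. Both are subtables of~\eqref{eq:example}, but the cycle can be matched only once. So $\mu=1$ and $\deltamcc=5+3-2\cdot2=4$.

\paragraph{Computing the weights.}
Common subtables are easy to find, because each entry of a table is the sum of a row term and a column term.

\begin{lemma}\label{lem:weights}
Let $B$ and $B'$ be blocks with tables of dimensions $a\times b$ and $a'\times b'$. From their parts, one can compute $w(B,B')$, and the rows and columns of a largest common subtable if there is one, in time $O\bigl(|L|\,(a+b)(a'+b')\bigr)$.
\end{lemma}

\begin{proof}
We look for common subtables in which rows correspond to rows. Running the procedure again with the sides of $B'$ exchanged accounts for transposition.

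Identify sets of leaves with their indicator vectors in $\mathbb{Z}^L$. Let $\alpha_i$ be the sum of the parts of the nodes after $e_i$ on the first side of $B$, bottom included. Let $\beta_j$ be the sum of the parts of the nodes after $f_j$ on the second side, bottom excluded. Then $T_B(i,j)=\alpha_i+\beta_j$. As these parts are nonempty, the coordinate sum of $\alpha_i$ strictly decreases with $i$, and that of $\beta_j$ with $j$. Define $\alpha'_{i'}$ and $\beta'_{j'}$ in the same way for $B'$.

Give each pair of rows $(i,i')$ the \emph{key} $\alpha_i-\alpha'_{i'}$, and each pair of columns $(j,j')$ the key $\beta'_{j'}-\beta_j$. Then
\begin{equation}\label{eq:keys}
T_B(i,j)=T_{B'}(i',j')\quad\Longleftrightarrow\quad (i,i')\text{ and }(j,j')\text{ have the same key.}
\end{equation}
In particular, all the row pairs and column pairs of a common subtable have one and the same key.

Conversely, let $z$ be the key of exactly $p\geq1$ row pairs and $q\geq1$ column pairs. Two such row pairs $(i,i')$ and $(k,k')$ satisfy $\alpha_i-\alpha_k=\alpha'_{i'}-\alpha'_{k'}$. Taking coordinate sums shows that $k-i$ and $k'-i'$ are both positive, both zero or both negative. So these pairs select $p$ distinct rows in each table, in the same order. The same holds for the columns. By~\eqref{eq:keys}, they form a common subtable, of size $p+q-1$.

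It therefore suffices to group the pairs by key, and to maximize $p+q-1$ over the groups with $p,q\geq1$. There are $aa'+bb'$ keys, each in $\{-1,0,1\}^L$, so radix sort does this in time $O(|L|(aa'+bb'))$.
\end{proof}

\paragraph{The algorithm.}
We use the classical fact that a maximum-weight matching in a bipartite graph with $O(n)$ vertices and nonnegative weights can be found in time $O(n^3)$, by the Hungarian method~\cite{kuhn,ek}.

\begin{thm}\label{thm:main}
Let $\N_1$ and $\N_2$ be weakly galled trees without degree-2 nodes, on the same leaf set, and let $n=\max(|V(\N_1)|,|V(\N_2)|)$. Then $\deltamcc(\N_1,\N_2)$ and a maximum common contraction can be computed in time $O(n^3)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cactus}, both networks are proper cacti. Each has fewer than $n$ blocks. Since $a+b\leq2(a+b-1)$, equation~\eqref{eq:count} shows that $a+b$ sums to at most $2n$ over the blocks of one network. In particular, there are $O(n)$ edges. We find the blocks as in the proof of Lemma~\ref{lem:cactus}, and their parts by one traversal per block, in time $O(n^2)$.

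By Lemma~\ref{lem:weights}, computing all the weights takes time $O(|L|\cdot2n\cdot2n)=O(n^3)$. We then find a matching of weight $\mu$ in time $O(n^3)$. By Proposition~\ref{prop:matching},
\[
\deltamcc(\N_1,\N_2)=|I(\N_1)|+|I(\N_2)|-2-2\mu .
\]
To obtain the contraction itself, reduce the tables of $\N_1$ to the chosen subtables as in Lemma~\ref{lem:contract}. This takes fewer than $n$ edge contractions, each done in time $O(n)$.
\end{proof}

\section{Conclusion and discussion}

On trees, all tables are $1\times1$, a pair of blocks has weight $1$ exactly when their clades agree, and Proposition~\ref{prop:matching} is the Robinson--Foulds rule of keeping the common clades. On weakly galled trees, several common clades may compete for the same cycle. The proposition shows that a matching resolves this competition, and that there is no other interaction between blocks.

The hypothesis on degree-2 nodes was used only in Lemma~\ref{lem:cactus}, and only for nodes strictly inside a side of a cycle. Theorem~\ref{thm:main} therefore still holds if degree-2 nodes occur elsewhere. Inside cycles they are a real obstacle to our formula. Stack a single edge and a triangle with a degree-2 node in either order, and attach all leaves to the lowest node. The two networks have the same tables, but are not isomorphic. It would be interesting to adapt the matching to such networks, and to know whether Theorem~\ref{thm:main} can be improved to near-linear time.

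\end{document}
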